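\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
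\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A power saving in the twisted second moment]{A Power Saving in the Second Moment of Central $L$-values for $\mathrm{GL}(2)\times\mathrm{GL}(1)$, and Hybrid Subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be any unitary Hecke character of a number field. We bound the second moment of $L(1/2,\pi\times\chi)$ over families of cuspidal representations of $\mathrm{GL}(2)$, uniformly in all parameters. We save a power over the bound of Khan and Yang whenever that bound exceeds its main term by a power. For level $M$ and conductor $Q$, the bound $M+Q$ becomes $M+M^{1/6}Q^{5/6}$. We reach $M+M^{1/4}Q^{3/4}$ for almost all conductors, and for all conductors under the Ramanujan conjecture. New hybrid subconvex bounds follow. The proof amplifies the whole family at once.
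\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Second moments of $L(1/2,\pi\times\chi)$, in which $\pi$ varies and $\chi$ does not, give strong hybrid subconvex bounds. For newforms of fixed weight and prime level $M$, and $\chi$ of prime conductor $Q\neq M$, Khan \cite{Kha21a} showed that this moment is $\ll (MQ)^{\eps}(M+Q)$. Yang \cite{Yan23a} used a relative trace formula to treat number fields, arbitrary ramification and the archimedean aspect. The term $Q$ comes from estimating the off-diagonal contribution by absolute values. We show that there is cancellation as soon as this term dominates, with no assumption on the order of $\chi$ or on the factorization of its conductor.

\subsection{Hybrid Second Moment with a Power Saving}
Let $F$ be a number field and let $\chi,\omega$ be unitary Hecke characters. Let $\fQ$ be the conductor of $\chi$, let $\fM$ be an integral ideal, and let $Q$ and $M$ be their norms. For a tuple $\mathbf{x}=(x_v)_{v\mid\infty}$ of positive numbers put $|\mathbf{x}|=\prod_v x_v^{[F_v:\R]}$.

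Let $\Pi_\infty=\otimes_{v\mid\infty}\Pi_v$ be an irreducible generic representation, and write $L(s,\Pi_v)=\Gamma_v(s+\gamma_{1,v})\Gamma_v(s+\gamma_{2,v})$. We say that $\Pi_v$ has \emph{uniform parameter growth of size} $(T_v;c_v,C_v)$ if $T_v\geq 1$ and $c_vT_v\leq 1+|\gamma_{j,v}|\leq C_vT_v$ for $j=1,2$. Put $\mathbf{T}=(T_v)$ and $T=|\mathbf{T}|$. Complex places are counted twice, so that $\Pi_\infty$ has conductor $\asymp T^2$.

Let $\mathcal{A}_0=\mathcal{A}_0(\Pi_\infty,\fM;\chi_\infty,\omega)$ consist of the cuspidal $\pi$ on $\mathrm{GL}(2)/F$ with central character $\omega$, conductor dividing $\fM$, and $\pi_\infty\otimes\chi_\infty\simeq\Pi_\infty$. Read with this normalization of $T$, \cite[Theorem A]{Yan23a} states that
\begin{equation}\label{yang}
\sum_{\pi\in\mathcal{A}_0}|L(1/2,\pi\times\chi)|^2\ll (TMQ)^{\eps}\big(TM+T^{\frac12}Q\cdot\mathbf{1}_{M\ll Q^2\gcd(M,Q)}\big).
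\end{equation}

\begin{thmx}\label{A}
Suppose that $\Pi_v$ has uniform parameter growth of size $(T_v;c_v,C_v)$ for all $v\mid\infty$. Then
\begin{equation}\label{eqA}
\sum_{\pi\in\mathcal{A}_0}|L(1/2,\pi\times\chi)|^2\ll (TMQ)^{\eps}\Big(TM+(T^2MQ^2)^{\frac13}+(T^2M)^{\frac16}Q^{\frac56}\Big).
\end{equation}
The implied constant depends only on $F$, $\eps$ and the $c_v,C_v$.
\end{thmx}

To compare the two bounds, put $D=Q/(T^{1/2}M)$ and ignore $\eps$. For $D\leq 1$ both are of size $TM$. For $D\geq 1$ the old bound is $TM\cdot D$, and the new one is $TM(D^{2/3}+T^{-1/4}D^{5/6})$. We therefore save at least $D^{1/6}$ throughout this range.

The main case is $Q>T^2M$. There we can use a larger family, and no growth condition is needed. Put $\bc(\Pi_v)=(1+|\gamma_{1,v}|)(1+|\gamma_{2,v}|)$. Given $\br=(r_v)_{v\mid\infty}$ with $r_v\geq1$, let $\mathcal{F}=\mathcal{F}(\br,\fM;\chi_\infty,\omega)$ consist of the cuspidal $\pi$ with central character $\omega$, conductor dividing $\fM$, and $\bc(\pi_v\otimes\chi_v)\leq r_v$ for all $v\mid\infty$. Put
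\[
R=|\br|M,\qquad \mathcal{M}(\chi,\omega)=\sum_{\pi\in\mathcal{F}}|L(1/2,\pi\times\chi)|^2.
\]
Let $0\leq\vartheta\leq 7/64$ be an admissible exponent towards the Ramanujan conjecture for $\mathrm{GL}(2)/F$. The value $7/64$ is admissible by \cite{KS03,BB11}.

\begin{thmx}\label{B}
We have
\[
\mathcal{M}(\chi,\omega)\ll_{F,\eps}(RQ)^{\eps}\Big(R+R^{\frac14}Q^{\frac34}\min\big\{(Q/R)^{\frac1{12}},\ Q^{\frac{\vartheta}{4}}+(Q/R)^{\frac{\vartheta}{3}}\big\}\Big).
\]
In particular, $\mathcal{M}(\chi,\omega)\ll_{F,\eps}(RQ)^{\eps}(R+R^{1/6}Q^{5/6})$.
\end{thmx}

If $\vartheta=0$, the bound is $R+R^{1/4}Q^{3/4}$. This interpolates between the Burgess bound at $R=1$ and the Lindel\"of bound on average at $R=Q$. It holds unconditionally for almost all conductors, for all characters of that conductor at once.

\begin{thmx}\label{C}
Given $\br$ and $\fM$, let $\mathcal{M}^*(\fQ)$ be the supremum of $\mathcal{M}(\chi,\omega)$ over all $\omega$ and all $\chi$ of conductor $\fQ$, or $0$ if there is no such $\chi$. For $Q_0\geq1$,
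\[
\frac1{Q_0}\sum_{Q_0\leq \Nm\fQ<2Q_0}\mathcal{M}^*(\fQ)\ll_{F,\eps}(RQ_0)^{\eps}\big(R+R^{\frac14}Q_0^{\frac34}\big).
\]
\end{thmx}

Over $\mathbb{Q}$, Theorem \ref{A} contains the following statement.

\begin{cor}\label{corQ}
Let $\chi$ be a primitive Dirichlet character modulo $q$. As $f$ runs over the normalized newforms of weight $k\geq2$, level $N$ and any given nebentypus,
\[
\sum_f|L(1/2,f\times\chi)|^2\ll_\eps (kNq)^{\eps}\big(kN+(k^2Nq^2)^{\frac13}+(k^2N)^{\frac16}q^{\frac56}\big).
\]
\end{cor}

\subsection{Hybrid Subconvex Bounds}
Theorem \ref{B} also bounds each term of the moment.

\begin{cor}\label{corsub}
Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}(2)/F$ whose conductor has norm $M$. Suppose that $R=M\prod_{v\mid\infty}\bc(\pi_v\otimes\chi_v)^{[F_v:\R]}$ is at most $Q$. Then
\[
L(1/2,\pi\times\chi)\ll_{F,\eps}Q^{\eps}\min\big\{R^{\frac1{12}}Q^{\frac5{12}},\ R^{\frac18}Q^{\frac38+\frac{\vartheta}{6}}\big\}.
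\]
\end{cor}

Take bounded archimedean parameters and coprime conductors with $M\leq Q$, and again ignore $\eps$. The best earlier bounds that we know of, uniform in general $\pi$ and $\chi$, are $Q^{1/2}$, from \eqref{yang}, and
\begin{equation}\label{BH}
M^{\frac14}Q^{\frac38}+M^{\frac12}Q^{\frac14}.
\end{equation}
The latter is due to Blomer and Harcos \cite{BH08} over $\mathbb{Q}$ and to Yang \cite{Yan23b} in general. Corollary \ref{corsub} improves both for $Q^{7/48+\delta}\leq M\leq Q^{1-\delta}$, for any fixed $\delta>0$. Summing \eqref{BH} over the family can beat Theorem \ref{B} only when $M<Q^{\vartheta/3}$.

Other uniform bounds appear in \cite{Wu17,Kha21b}, and refinements at certain square levels in \cite{Yan26}. For real $\chi$, the cubic moment of Petrow and Young \cite{PY19} is stronger than our results when the level is small.

\subsection{Discussion of the Proofs}
In this sketch $F=\mathbb{Q}$ and the archimedean parameters are bounded.

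\subsubsection{The spectral side}
A piece of length $X$ of $L(1/2,\pi\times\chi)$ is roughly $Q^{1/2}$ times the average of $\overline{\chi}(a)\varphi(a/Q+i/X)$ over $a$ modulo $Q$, for a cusp form $\varphi$. Smoothing this signed measure gives a function $\Phi$ on the modular curve of level $M$. By Bessel's inequality the moment is at most about $Q\|\Phi\|^2$. Ignoring the signs gives $\|\Phi\|^2\ll 1+M/Q$, which is the bound $M+Q$.

\subsubsection{The geometric side}
We regard $\|\Phi\|^2$ as a torus period of $\Phi$ itself, and replace $\Phi$ by an average of its translates by primes $\ell\asymp L$. The Cauchy--Schwarz inequality then removes $\chi$, and we obtain $\|\Phi\|^2\ll L^{-1}+\delta$. Here $\delta$ is the $L^2$-discrepancy of the unsigned points at level $M\ell\ell'$. We prove $\delta\ll(ML^2/Q)^{1/4}$, and the exponent becomes $1/2$ if $\vartheta=0$.

Amplification by torus translates is due to Venkatesh \cite{Ven10}. It was developed in \cite{MV10,Wu14}, and it corresponds to the amplified average over characters in \cite{DFI93}. Those works treat one cusp form. We observe that the method needs no Hecke eigenvalue of that form, so it applies to $\Phi$, which represents the whole family. Moreover $\Phi$ is essentially bounded. This replaces $L^4$-norm estimates for newforms, which would cost a power of $M$.

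\subsubsection{Some Remarks}
The use of H\"older's inequality and a density estimate in place of the Ramanujan conjecture is in the spirit of Blomer and Mili\'cevi\'c \cite{BM15}. Our test vectors are analytic newvectors in the sense of Jana and Nelson \cite{JN19}. The range $Q\leq T^2M$ of Theorem \ref{A} needs no amplifier. There we widen the spectral window, as Jutila \cite{Jut04} did in the $t$-aspect, using localized vectors of the kind studied in \cite{NV21}.

One would like to have $R+R^{1/4}Q^{3/4}$ unconditionally for every conductor. Ultimately one would like to delete the last term of \eqref{eqA}, which would give the Weyl bound for all twists of a fixed form. We prove neither statement.

\subsection{Outline of the Paper}
In \S\ref{sec2} we choose the test functions, and in \S\ref{sec3} we prove the mean value estimates that we need. In \S\ref{sec4} we bound the moment by $\|\Phi\|^2$. The discrepancy is estimated in \S\ref{sec5}, and the amplification is carried out in \S\ref{sec6}. The range $Q\leq T^2M$ is treated in \S\ref{sec7}. The theorems are deduced in \S\ref{sec8}.

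\subsection{Notation}
\subsubsection{Number Fields and Groups}
Let $\A$ be the adele ring of $F$, $\fD$ the different, $\Nm$ the absolute norm and $d=[F:\mathbb{Q}]$. The symbols $\mathcal{O}_v,\fp_v,\varpi_v,q_v,e_v$ and $|\cdot|_v$ denote the local integers, maximal ideal, uniformizer, residue cardinality, valuation and normalized absolute value. Let $\psi$ be the standard character of $F\backslash\A$, with $\psi_v(x)=e^{2\pi i\Tr x}$ for $v\mid\infty$.

Let $G=\mathrm{GL}(2)$ and $\overline{G}=\mathrm{PGL}(2)$, and let $B$ be the upper triangular subgroup. The space $[\overline{G}]=\overline{G}(F)\backslash\overline{G}(\A)$ has volume $1$. Put
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad n^-(x)=\begin{pmatrix}1&\\x&1\end{pmatrix}.
\]
Let $K_0(\fN)\subset\prod_{v<\infty}G(\mathcal{O}_v)$ be the Hecke congruence subgroup of level $\fN$. We write $g\cdot\varphi$ for right translation. For a measure $f$ put $f\cdot\varphi=\int g\cdot\varphi\,df(g)$, and let $f^*$ be the image of $\overline{f}$ under inversion. Implied constants may depend on $F$ and $\eps$, and need not be effective.

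\subsubsection{Automorphic Data}
Let $\sigma$ be a unitary cuspidal or unitary Eisenstein representation. In the second case it carries the norm of the induced model. Let $\fc_\sigma$ be its conductor, and put $C(\sigma)=\Nm\fc_\sigma\prod_{v\mid\infty}\bc(\sigma_v)^{[F_v:\R]}$. Write
\[
L(s,\sigma)=\sum_{\fn}\lambda_\sigma(\fn)\Nm\fn^{-s}=\prod_{v<\infty}(1-\alpha_{1,v}q_v^{-s})^{-1}(1-\alpha_{2,v}q_v^{-s})^{-1}.
\]
Let $\alpha_\sigma$ be completely multiplicative, with $\alpha_\sigma(\fp_v)=\max\{1,|\alpha_{1,v}|,|\alpha_{2,v}|\}\leq q_v^{\vartheta}$. We use the Rankin--Selberg bound \cite{Bru06,Li10}
\begin{equation}\label{RS}
\sum_{\Nm\fn\leq x}\frac{|\lambda_\sigma(\fn)|^2}{\Nm\fn}\ll (xC(\sigma))^{\eps}.
\end{equation}

The Whittaker newvector at $v<\infty$ satisfies $W_v^\circ(a(y))=\lambda_\sigma(\fp_v^j)q_v^{-j/2}$ with $j=e_v(y\fD)$. It vanishes for $j<0$. Let $S$ be the set of places dividing $\infty\fN$. Let $\varphi\in\sigma$ have Whittaker function $W_S\otimes\bigotimes_{v\notin S}W_v^\circ$, and put $\|W_S\|^2=\int_{F_S^\times}|W_S(a(y))|^2d^\times y$. The formula for $\|\varphi\|^2$ in terms of the adjoint $L$-value, and the known bounds for that value (\cite[\S2.2]{MV10}, \cite{HL94}), give
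\begin{equation}\label{norm}
\begin{aligned}
\|W_S\|&\ll (C(\sigma)\Nm\fN)^{\eps}\|\varphi\|,\\
\|\varphi\|&\ll (C(\sigma)\Nm\fN)^{\eps}\|W_S\|\quad\text{if $\sigma$ is cuspidal}.
\end{aligned}
\end{equation}

Finally, put $g=\Nm\gcd(\fM,\fQ)$. By \cite{BH97}, the conductor of $\pi\otimes\chi$ has norm at most $MQ^2/g$ when $\fc_\pi\mid\fM$. Hence
\begin{equation}\label{X0}
C(\pi\otimes\chi)\leq X_0^2\quad(\pi\in\mathcal{F}),\qquad X_0:=2Q(R/g)^{\frac12}.
\end{equation}

\section{Choice of the Test Function}\label{sec2}
We assume throughout that the family is not empty.

\subsection{The Kirillov Model}
Let $v\mid\infty$, and let $\Pi_v$ be irreducible, unitary and generic. Its Kirillov model consists of the functions $y\mapsto W(a(y))$, and contains $C_c^\infty(F_v^\times)$; see \cite[\S3]{JS81}. Let $\sE,\sH,\sF$ be the matrix units $e_{12},e_{11},e_{21}$.

Suppose that $v$ is real, and let $(\nu_1,\nu_2)$ be the infinitesimal character. The identity matrix acts by $\nu_1+\nu_2$, and $\sum e_{ij}e_{ji}$ acts by $\nu_1^2+\nu_2^2-\frac12$. It follows that
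\begin{equation}\label{kir}
\sE=2\pi iy,\qquad \sH=y\partial_y,\qquad \sE\sF=-(\sH-\tfrac12-\nu_1)(\sH-\tfrac12-\nu_2).
\end{equation}
If $v$ is complex, \eqref{kir} describes the holomorphic part of the action. The antiholomorphic part is given by the same formulas, with $\overline{y}$ in place of $y$ and with parameters $\nu_j'=-\overline{\nu_j}+O(1)$. In both cases $1+|\nu_j|\asymp1+|\gamma_{j,v}|$.

\subsection{Construction of Test Functions}\label{sec2.2}
On $\overline{G}(F_\infty)$ we use the \emph{$\br$-coordinates}
\[
(b,\tau,c)\longmapsto n(b)a(e^\tau)n^-(c/\br),\qquad (b,\tau,c)\in F_\infty^3\simeq\R^{3d}.
\]
Near the origin, Haar measure is $\asymp|\br|^{-1}db\,d\tau\,dc$. Fix a small $\epsilon_0>0$. Fix a smooth probability density $\beta$ on $\R^{3d}$ that is a product of functions of one variable, is positive on $[-\epsilon_0,\epsilon_0]^{3d}$, and is supported in twice that cube. Let $f_{\br}$ be the image of $\beta\,db\,d\tau\,dc$.

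We have $n^-(c)n(b)=u\cdot n(b/u)a(u^{-2})n^-(c/u)$ with $u=1+bc$. So the group law in $\br$-coordinates is smooth in the coordinates and in the parameters $1/r_v\in[0,1]$. This has three consequences, all uniform in $\br$.
\begin{enumerate}
\item[(i)] The left and right derivatives along $\sE$, $\sH$ and $\sF/r_v$ are vector fields whose coefficients, with all their derivatives, are bounded.
\item[(ii)] Let $f$ be the image of a fixed $C^{10}$ density supported in the larger cube. Then $f*f^*$ has density $|\br|\,k(b,\tau,c)$ with respect to Haar measure, where $k$ is bounded in $C^{10}$ and is supported within $O(\epsilon_0)$ of the origin.
\item[(iii)] For $f=f_{\br}$ we have $k\gg1$ on a fixed neighborhood of the origin.
\end{enumerate}

\begin{lemma}\label{repro}
Given $\epsilon>0$, there are $\beta_0,\beta_1\in C_c^{10}(-\epsilon,\epsilon)$ with the following property. Let $\sY_j=\sX_j-i\eta_j$ for $1\leq j\leq m$, where $\sX_j\in\mathfrak{gl}_2(F_\infty)$ and $\eta_j\in\R$. Every smooth vector $w$ in a unitary representation satisfies
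\[
w=\sum_{I\in\{0,1\}^m}\int_{\R^m}e^{x_1\sY_1}\cdots e^{x_m\sY_m}w_I\prod_{j=1}^m\beta_{I_j}(x_j)\,dx,\qquad w_I=\sY_m^{12I_m}\cdots\sY_1^{12I_1}w.
\]
\end{lemma}
\begin{proof}
Let $\beta_1$ be $\max(x,0)^{11}/11!$ times a smooth cutoff equal to $1$ near $0$. Then the Dirac measure equals $\beta_0+\beta_1^{(12)}$ with $\beta_0$ smooth. Pairing it with $x\mapsto e^{x\sY_1}w$ proves the case $m=1$. Now apply that case with $\sY_2$ to the vectors $w$ and $\sY_1^{12}w$, and continue.
\end{proof}

\subsection{Construction of Test Vectors}
For $k\in K_0(\fM)$ put $\kappa(k)=\chi(\det k)\prod_{v\mid\fM}\omega_v(k_{22})$. Let $\mathcal{H}$ be the Hilbert space of square integrable functions on $G(F)\backslash G(\A)$ that have central character $\omega\chi^2$ and transform by $\kappa$ under $K_0(\fM)$.

Let $V\in C_c^\infty(F_\infty^\times)$ and $\pi\in\mathcal{F}$. Define $\varphi_\pi\in(\pi\otimes\chi)\cap\mathcal{H}$ to be $V$ in the Kirillov model at infinity, and $\chi\circ\det$ times the newvector of $\pi$ at the finite places. Its Whittaker function satisfies
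\begin{equation}\label{W}
W_\pi(a(y))=V(y_\infty)\chi(y_{\fin})\lambda_\pi(\fn)\Nm\fn^{-\frac12},\qquad \fn=y_{\fin}\fD.
\end{equation}

Apply Lemma \ref{repro} with $\epsilon=\epsilon_0$ and $\eta_j=0$. At each place take $\sE,\sH,\sF/r_v$, in this order; at a complex place follow each of them by its multiple by $i$. By \eqref{kir}, these act by differential operators whose coefficients, with all derivatives, are bounded on compact sets uniformly in $\pi\in\mathcal{F}$. Using \eqref{norm}, and moving a constant into the vectors, we obtain
\begin{equation}\label{dec}
\varphi_\pi=\sum_I f_I\cdot\varphi_{\pi,I},\qquad |f_I|\leq f_{\br},\qquad \|\varphi_{\pi,I}\|\ll_V(RQ)^{\eps}.
\end{equation}
Here $\varphi_{\pi,I}\in(\pi\otimes\chi)\cap\mathcal{H}$. The measures $f_I$ do not depend on $\pi$ or $V$, and they have fixed factorizable $C^{10}$ densities in $\br$-coordinates. Replacing $V(y)$ by $V(y)|y|^{-it}$ multiplies the last bound by $(1+|t|)^{O(1)}$.

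Until \S\ref{sec7} we fix $V\geq0$ with $V(1)=1$.

\section{Mean Value Estimates}\label{sec3}
Over $\mathbb{Q}$, estimates of the following kind are classical; see \cite{DI82} and \cite[Chapters 5, 7, 16]{IK04}. For the fourth moment over number fields see also \cite{Wu14,Yan26}. We give proofs because we need uniformity in $\br$ and in the level.

\subsection{The Approximate Functional Equation}
Let $U\geq0$ be supported in a fixed compact subset of $(0,\infty)$, with $U\ll1$ and $\int U\,d^\times x\gg1$. For a unitary cuspidal $\Pi$ put
\[
S_\Pi(X,t)=\sum_{(\fn,\fQ)=1}\frac{\lambda_\Pi(\fn)}{\Nm\fn^{1/2+it}}\,U\Big(\frac{\Nm\fn}{X}\Big).
\]
This sum is empty unless $X\gg1$.

\begin{lemma}\label{afe}
If $C(\Pi)\ll X_1^2$ and $X_1\geq2$, then
\[
|L(1/2,\Pi)|^2\ll (X_1Q)^{\eps}\Big(1+\int_\R\int_0^{X_1^{1+\eps}}|S_\Pi(X,t)|^2e^{-|t|}\,d^\times X\,dt\Big).
\]
\end{lemma}
\begin{proof}
The functional equation gives $|L(1/2,\Pi)|\leq2|J|$, where
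\[
J=\frac1{2\pi i}\int_{(2)}L(1/2+s,\Pi)\,\Xi(s)\frac{ds}{s},\qquad \Xi(s)=e^{s^2}\Nm(\fc_\Pi\fD^2)^{\frac s2}\frac{L(1/2+s,\Pi_\infty)}{L(1/2,\Pi_\infty)}.
\]
By Stirling's formula, $\Xi(s)\ll X_1^{\re s}e^{-2|s|}$ on each line $\re s>0$. The Euler factors at $\fQ$ are holomorphic in $\re s\geq0$, and their product is $O(Q^\eps)$ there. In the remaining Dirichlet series insert
\[
1=c\int_0^\infty U(\Nm\fn/X)(\Nm\fn/X)^{\eps}\,d^\times X,\qquad c\asymp1.
\]
The range $X>X_1^{1+\eps}$ is negligible, as one sees by moving $s$ far to the right. For the other $X$, move to $\re s=\eps$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Large Sieve}
\begin{lemma}\label{ls}
For $X\geq1$ and complex numbers $z_{\fn}$,
\[
\sum_{\pi\in\mathcal{F}}\Big|\sum_{\Nm\fn\leq X}z_{\fn}\lambda_\pi(\fn)\Big|^2\ll (RQX)^{\eps}(R+X)\sum_{\fn}|z_{\fn}|^2.
\]
In particular, $\#\mathcal{F}\ll R(RQ)^\eps$.
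\end{lemma}
\begin{proof}
By dyadic subdivision and duality, it suffices to prove
\[
\Sigma:=\sum_{X/2<\Nm\fn\leq X}\Big|\sum_\pi z_\pi\lambda_\pi(\fn)\Big|^2\ll (RQ)^\eps(R+X)\qquad\text{when }\sum_\pi|z_\pi|^2=1.
\]
Put $\varphi=\sum z_\pi\varphi_\pi$ and $\Theta=\sum_I|\sum_\pi z_\pi\varphi_{\pi,I}|^2$. By \eqref{dec} we have $|\varphi|^2\ll f_{\br}\cdot\Theta$ and $\int_{[\overline{G}]}\Theta\ll(RQ)^\eps\|V\|^2$. Parseval's identity and \eqref{W} give
\begin{equation}\label{horo}
\frac{\|V\|^2\,\Sigma}{X}\ll\iint|\varphi(n(x)a(y))|^2\,dx\,d^\times y\ll\iiint\Theta(n(x)a(y)n^-(c/\br))\,dc\,dx\,d^\times y.
\end{equation}
Here $x\in F\backslash\A$, $y\in F^\times\backslash\A^\times$ with $|y|\asymp1/X$, and $c\in F_\infty$ is bounded. In the second step, the factor $n(b)a(e^\tau)$ was absorbed into $x$ and $y$.

Let $\mathcal{S}\subset\overline{G}(\A)$ consist of the elements $n(x)a(y)n^-(c/\br)k$ with $x\in\A$, $|y|\asymp1/X$, $c$ bounded and $k\in K_0(\fM)$. Haar measure on $\mathcal{S}$ is $\asymp|y|^{-1}|\br|^{-1}dx\,d^\times y\,dc\,dk$, where $K_0(\fM)$ has measure $\gg M^{-1-\eps}$. So the right side of \eqref{horo} is $\ll R^{1+\eps}X^{-1}\int_{B(F)\backslash\mathcal{S}}\Theta$. It remains to show that the fibers of $B(F)\backslash\mathcal{S}\to[\overline{G}]$ have $O(1+X/R)$ elements.

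Suppose that $\gamma\in G(F)$, with bottom row $(\gamma_3,\gamma_4)$, satisfies
\[
\gamma\, n(x)a(y)n^-(c/\br)k=z\,n(x')a(y')n^-(c'/\br)k',\qquad z\in\A^\times.
\]
Taking determinants gives $|z|\asymp1$. After scaling $\gamma$ by $F^\times$, we may assume that $z$ lies in a fixed compact set. The bottom rows give
\[
(\gamma_3y,\ \gamma_3x+\gamma_4)=z\,(0,1)\,n^-((c'-c)/\br)\,k'k^{-1}.
\]
Thus $\gamma_3$ lies in the dilate of a fixed compact subset of $\A$ by an idele of norm $\asymp X/R$, and this idele does not depend on $\gamma$. Such a set contains $O(1+X/R)$ elements of $F$. For each $\gamma_3$ there are $O(1)$ choices of $\gamma_4$.
\end{proof}

\subsection{The Fourth Moment and a Density Estimate}
Suppose that $\sigma$ has trivial central character. If $\alpha_\sigma(\fp_v)>1$, then $\sigma_v$ is an unramified complementary series, and $|\lambda_\sigma(\fp_v^j)|\geq\alpha_\sigma(\fp_v^j)$. Therefore
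\begin{equation}\label{alpha}
\alpha_\sigma(\fn)\leq\max\big\{|\lambda_\sigma(\mathfrak{m})|:\ \mathfrak{m}\mid\fn,\ (\mathfrak{m},\fc_\sigma)=1\big\}.
\end{equation}

\begin{lemma}\label{mom}
Let $\sigma$ run over the members of $\mathcal{F}(\br,\fM;\mathbf{1},\mathbf{1})$ with $\fc_\sigma=\fM$. For all real $t$ and all integral ideals $\fn$,
\begin{align}
\sum_\sigma|L(1/2+it,\sigma)|^4&\ll R^{1+\eps}(1+|t|)^{O(1)},\label{four}\\
\sum_\sigma\alpha_\sigma(\fn)^2&\ll (R\,\Nm\fn)^\eps\big(R+\Nm\fn^{\frac12}\big).\label{dens}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{four}, apply Lemma \ref{afe} to $\sigma\otimes|\cdot|^{it}$ with $Q=1$ and $X_1=2R^{1/2}(1+|t|)^d$. By the Hecke relations, the square of each sum that occurs has the form $\sum z_{\fn}\lambda_\sigma(\fn)$, where $\Nm\fn\ll X^2$ and $z_{\fn}\ll X^\eps\Nm\fn^{-1/2}$. The $z_{\fn}$ do not depend on $\sigma$. Now use Lemma \ref{ls}.

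By \eqref{alpha}, it suffices for \eqref{dens} to bound $\sum_\sigma|\lambda_\sigma(\fn)|^2$ when $(\fn,\fM)=1$. Let $y$ be a finite idele with $y\fD=\fn$. Apply Bessel's inequality to the functionals $\varphi\mapsto\int_{F\backslash\A}(f_I\cdot\varphi)(n(x)a(y))\psi(-x)\,dx$. By \eqref{W} and \eqref{dec},
\[
\sum_\sigma\frac{|\lambda_\sigma(\fn)|^2}{\Nm\fn}\ll R^\eps\sum_I\iint_{(F\backslash\A)^2}\sum_{\gamma\in\overline{G}(F)}k_I\big(a(y)^{-1}n(-x)\gamma n(x')a(y)\big)\psi(x'-x)\,dx\,dx'.
\]
Here $k_I=\prod_vk_v$ is the density of $f_I*f_I^*$ times the $L^1$-normalized indicator function of the image of $K_0(\fM)$. In particular $k_I\ll R^{1+\eps}$.

In the small Bruhat cell only $O(1)$ diagonal parts occur. Each contributes $\ll R^{1+\eps}|y|\ll R^{1+\eps}/\Nm\fn$. After unfolding and scaling $x,x'$ by $y$, the big cell contributes $|y|^2\sum_{\mu\in y^{-2}F^\times}\prod_vJ_v(\mu)$, where
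\[
J_v(\mu)=\iint_{F_v^2}k_v\begin{pmatrix}-x&-xx'-\mu_v\\1&x'\end{pmatrix}\psi_v(y_v(x'-x))\,dx\,dx'.
\]

Let $v<\infty$. The integrand vanishes unless $e_v(\mu)=-2j$ with $j\geq e_v(\fM)$, and $x$, $x'$, $xx'+\mu_v$ all lie in $\fp_v^{-j}$. The integral is then a Kloosterman sum modulo $\fp_v^j$, times the normalizing volumes. So $\mu$ generates an ideal $\fc^{-2}$ with $\fM\mid\fc$. The Weil bound over number fields \cite{BM95} states that the resulting sum modulo $\fc$ is $\ll\Nm\fc^{1/2+\eps}\,\Nm\gcd(\fn,\fc)^{1/2}$. Hence
\[
\prod_{v<\infty}J_v(\mu)\ll M^{1+\eps}\,\Nm\fc^{\eps}\,|\mu|_{\fin}^{\frac14}\,\Nm\gcd(\fn,\fc)^{\frac12}.
\]

Let $v\mid\infty$. Put $b=-x-\mu_v/x'$. Then
\[
J_v(\mu)=\iint k_v\big(n(b)a(\mu_v/x'^2)n^-(1/x')\big)\,\psi_v(b+x'+\mu_v/x')\,db\,dx'.
\]
This vanishes unless $\mu_v=m^2$ with $|m|\gg r_v$. Write $x'=mu$, so that $u$ is close to $\pm1$. By (ii) of \S\ref{sec2.2}, the amplitude is $|r_v|_v$ times a function of $u$ bounded in $C^{10}$. The phase $\Tr(m(u+1/u))$ has nondegenerate critical points at $u=\pm1$. Stationary phase gives $J_v(\mu)\ll|r_v|_v|m|_v^{1/2}=|r_v|_v|\mu|_v^{1/4}$.

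The product formula gives $|\mu|\asymp\Nm\fn^2$, and so $\Nm\fc\ll\Nm\fn/|\br|$. By the unit theorem, each $\fc$ arises from $O(\Nm\fn^\eps)$ values of $\mu$. Since $(\fn,\fM)=1$, the sum of $\Nm\gcd(\fn,\fc)^{1/2}$ over these $\fc$ is $\ll\Nm\fn^{1+\eps}/R$. The big cell therefore contributes
\[
\ll (R\,\Nm\fn)^\eps\,\Nm\fn^{-2}\cdot R\,\Nm\fn^{\frac12}\cdot\Nm\fn/R=(R\,\Nm\fn)^\eps\,\Nm\fn^{-\frac12}.
\]
This proves \eqref{dens}.
\end{proof}

\section{The Spectral Side: Reduction to One Function}\label{sec4}
From now on put $\mathcal{C}=2RQ$, and write $A\lle B$ for $A\ll_\eps\mathcal{C}^\eps B$. The auxiliary parameters $X^{\pm1}$, $Y^{\pm1}$, $L$ and $\Nm\fN$ below are always at most $\mathcal{C}^{O(1)}$.

Define $\xi\in\A$ by $\xi_v=\varpi_v^{-e_v(\fQ)}$ for $v\mid\fQ$, and $\xi_v=0$ otherwise. For $X>0$ put
\[
P_X(\varphi)=\int_{y\in F^\times\backslash\A^\times,\ |y|=1/X}\varphi(a(y)n(\xi))\,dy,
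\]
where $dy$ is the invariant probability measure.

Insert the Fourier expansion of $\varphi_\pi$ and use \eqref{W}. At $v\mid\fQ$, the integral of $\chi_v(y)\psi_v(y\xi_v)$ over a coset of $\mathcal{O}_v^\times$ is a Gauss sum, which vanishes unless $e_v(y\fD)=0$. We find
\begin{equation}\label{unfold}
P_X(\varphi_\pi)=\mathfrak{g}\sum_{(\fn,\fQ)=1}\frac{\lambda_{\pi\otimes\chi}(\fn)}{\Nm\fn^{1/2}}\,V^\flat\Big(\frac{\Nm\fn}{X}\Big),\qquad|\mathfrak{g}|\gg Q^{-\frac12}.
\end{equation}
Here $V^\flat(x)$ is the integral of $V$ over the set $|y|_\infty=x/\Nm\fD$.

Let $k$ be the density on $\overline{G}(\A)$ of the product of $f_{\br}$ and the Haar probability measure of $K_0(\fN)$. Define $\rho_{X,\fN}(x')$ by applying $P_X$ to the function $x\mapsto\sum_{\gamma\in\overline{G}(F)}k(x^{-1}\gamma x')$. This is a smooth, compactly supported, $K_0(\fN)$-invariant probability density on $[\overline{G}]$. For continuous $K_0(\fN)$-invariant $\Theta$ it satisfies
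\begin{equation}\label{rho}
P_X(f_{\br}\cdot\Theta)=\int_{[\overline{G}]}\Theta\,\rho_{X,\fN}.
\end{equation}
The same construction with $f_I$ and $\kappa$ gives a function $\Phi_{X,I}\in\mathcal{H}$ such that
\begin{equation}\label{Phi}
P_X(f_I\cdot\varphi)=\langle\varphi,\Phi_{X,I}\rangle\quad(\varphi\in\mathcal{H}),\qquad|\Phi_{X,I}|\leq\rho_{X,\fM}.
\end{equation}

\begin{prop}\label{bessel}
With $U=V^\flat$ we have
\[
\sum_{\pi\in\mathcal{F}}|S_{\pi\otimes\chi}(X,t)|^2\lle(1+|t|)^{O(1)}\,Q\sum_I\|\Phi_{X,I}\|^2.
\]
\end{prop}
\begin{proof}
Use $V(y)|y|^{-it}$ in place of $V$. By \eqref{unfold}, \eqref{dec} and \eqref{Phi},
\[
|\mathfrak{g}\,S_{\pi\otimes\chi}(X,t)|=\Big|\sum_I\langle\varphi_{\pi,I},\Phi_{X,I}\rangle\Big|.
\]
For each $I$ the vectors $\varphi_{\pi,I}$ are mutually orthogonal, so Bessel's inequality applies.
\end{proof}

\section{The Geometric Side: Equidistribution}\label{sec5}
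Fix a large constant $A$, depending on $F$. For $\sigma$ with trivial central character and $\fc_\sigma\mid\fN$, put
\[
w(\sigma)=\prod_{v\mid\infty}\Big(1+\frac{\bc(\sigma_v)}{r_v}\Big)^{-A},\qquad\fQ_\sigma=\frac{\fQ}{\gcd(\fQ,\fN\fc_\sigma^{-1})}.
\]
Summing over the cuspidal $\sigma$ of this kind, define
\[
\mathcal{E}(\fN,\fQ)=\sum_\sigma w(\sigma)\frac{\alpha_\sigma(\fQ_\sigma)^2}{\Nm\fQ_\sigma}\int_\R\frac{|L(1/2+it,\sigma)|^2}{(1+|t|)^A}\,dt.
\]

\begin{prop}\label{equi}
Put $R_1=|\br|\Nm\fN$ and $g_1=\Nm\gcd(\fN,\fQ)$. Then
\begin{equation}\label{disc}
\|\rho_{Y,\fN}-1\|^2\lle\frac{R_1}{Y}+\frac{Y(R_1g_1)^{1/2}}{Q^2}+\mathcal{E}(\fN,\fQ).
\end{equation}
Moreover,
\begin{align}
\mathcal{E}(\fN,\fQ)&\lle R_1/Q+(R_1/Q)^{\frac12},\label{E1}\\
\mathcal{E}(\fN,\fQ)&\lle Q^\vartheta R_1/Q+(R_1/Q)^{\frac12}(Q/g_1)^{\vartheta-\frac14},\label{E2}\\
\sum_{\Nm\fQ<2Q_0}\mathcal{E}(\fN,\fQ)&\ll (R_1Q_0)^\eps R_1.\label{E3}
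\end{align}
\end{prop}

We first bound the local integrals
\[
\Psi_v(s,W)=\int_{F_v^\times}W(a(y))\psi_v(y\xi_v)|y|_v^s\,d^\times y,
\]
where $W$ lies in the Whittaker model of $\sigma_v$.

\subsection{Local Estimates at Archimedean Places}
\begin{lemma}\label{arch}
Let $v\mid\infty$, and let $f_v$ be the component of $f_{\br}$ at $v$. For $0\leq\re s\leq1$ and every $j\geq 0$,
\[
\Psi_v(s,f_v\cdot W)\ll_j r_v^\eps\,(1+|s|)^{-j}(1+\bc(\sigma_v)/r_v)^{-j}\|W\|.
\]
\end{lemma}
\begin{proof}
Let $W'$ be obtained from $f_v\cdot W$ by applying a fixed monomial in $\sE,\sH,\sF/r_v$. By (i) of \S\ref{sec2.2}, $\|W'\|\ll\|W\|$. Since $\nu_2=-\nu_1$, \eqref{kir} gives $\nu_1^2=(\sH-\frac12)^2+\sE\sF$. Dividing by $r_v$ and iterating, we get
\[
\|W'\|\ll\Omega:=(1+\bc(\sigma_v)/r_v)^{-j}\|W\|.
\]

Applying $\sH$ multiplies $\Psi_v$ by $-s$. So it suffices to show that $\int|W'(a(y))|\,|y|_v^{\re s}d^\times y\ll r_v^\eps\Omega$ for all such $W'$. Let $K$ be a large constant.
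\begin{itemize}
\item On $|y|_v\geq1$, use the Cauchy--Schwarz inequality and $\|\sE^4W'\|\ll\Omega$.
\item On $r_v^{-K}\leq|y|_v\leq1$, the Cauchy--Schwarz inequality gives $(\log2r_v)^{1/2}\Omega$.
\item On $|y|_v<r_v^{-K}$, use \cite[Proposition 3.2.3]{MV10}. It bounds $|W'(a(y))|$ by $|y|_v^{1/4}$ times a Sobolev norm of $W'$ of fixed order. That norm is $\ll r_v^{O(1)}\Omega$.\qedhere
\end{itemize}
\end{proof}

\subsection{Local Estimates at Nonarchimedean Places}
\begin{lemma}\label{nonarch}
Let $v<\infty$, and let $W$ be $K_0(\fN)$-invariant. Put $m=e_v(\fN\fc_\sigma^{-1})$, $n=e_v(\fQ)$ and $x=\alpha_\sigma(\fp_v)q_v^{-1/2}$. For $0\leq\re s\leq\frac12+\eps$,
\[
\Psi_v(s,W)\ll(m+n+1)^3\,q_v^{\eps-n\re s}\,x^{e_v(\fQ_\sigma)}\,\|W\|.
\]
\end{lemma}
\begin{proof}
By newform theory, $W=\sum_{i=0}^mb_i\,a(\varpi_v^{-i})\cdot W_v^\circ$. Let $w_j$ be the value of $W(a(y))$ when $e_v(y\fD)=j$. Then
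\[
\sum_ib_iz^i=(1-\alpha_{1,v}q_v^{-\frac12}z)(1-\alpha_{2,v}q_v^{-\frac12}z)\sum_{j\geq0}w_jz^j.
\]
Parseval's identity on $|z|=1$ gives $\sum|b_i|^2\leq16\sum|w_j|^2\ll\|W\|^2$. Hence
\[
w_j\ll(m+1)(j+1)\,x^{\max(0,j-m)}\|W\|.
\]
Evaluating the Ramanujan sums shows that $\Psi_v(s,W)$ is a bounded multiple of
\[
\sum_{j\geq n}w_jq_v^{-js}-\frac{w_{n-1}q_v^{-(n-1)s}}{q_v-1},\qquad w_{-1}=0.
\]
The claim follows, since $q_v^{-1/2}\leq x\leq2^{-1/4}$ and $e_v(\fQ_\sigma)=\max(0,n-m)$.
\end{proof}

\subsection{Proof of Proposition \ref{equi}}
We use the Plancherel formula for $L^2([\overline{G}])$; see \cite{GJ79}. A nontrivial quadratic character $\eta$ is nontrivial on the ideles of norm one, so $P_Y(\eta\circ\det)=0$. Thus $\rho_{Y,\fN}-1$ has no residual component. Its squared norm is the sum and integral, over cuspidal and Eisenstein $\sigma$, of the squared norm of the functional
\[
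\varphi\longmapsto P_Y(f_{\br}\cdot\varphi),\qquad\varphi\in\sigma^{K_0(\fN)}.
\]
We split $\varphi$ into its constant term and the rest of its Fourier expansion.

\subsubsection{The constant terms}
Let $\sigma=\eta\boxplus\eta^{-1}$. The constant term of $\varphi$ is a sum of two sections $\phi$, induced from $\eta^{\pm1}$. Each has norm $\|\varphi\|$, because the intertwining operator is unitary. Their periods vanish unless $\eta=|\cdot|^{it}$. In that case $|P_Y(f_{\br}\cdot\phi)|=Y^{-1/2}|(f_{\br}\cdot\phi)(1)|$. Integrate by parts in $\tau$ and use the Cauchy--Schwarz inequality in $c$. This gives
\[
|(f_{\br}\cdot\phi)(1)|^2\ll\frac{|\br|}{1+t^2}\int_{F_\infty}|\phi(n^-(c))|^2dc\lle\frac{R_1}{1+t^2}\|\phi\|^2.
\]
The constant terms therefore contribute $\lle R_1/Y$.

\subsubsection{The other Fourier coefficients}
Let $S$ be the set of places dividing $\infty\fN\fQ$. By unfolding and Mellin inversion, the rest of the period is a constant multiple of
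\[
\int_{(1/2+\eps)}Y^s\Psi(s)\,ds,\qquad\Psi(s)=\int_{\A^\times}(f_{\br}\cdot W_\varphi)(a(y))\psi(y\xi)|y|^s\,d^\times y.
\]
The places outside $S$ contribute $L^S(1/2+s,\sigma)$, up to a bounded factor. The norm of a tensor product of functionals is the product of their norms. So Lemmas \ref{arch} and \ref{nonarch} and \eqref{norm} give
\begin{equation}\label{Psi}
\Psi(s)\lle\frac{w(\sigma)^{1/2}}{(1+|s|)^A}\,|L(1/2+s,\sigma)|\,Q^{-\re s}\,\frac{\alpha_\sigma(\fQ_\sigma)}{\Nm\fQ_\sigma^{1/2}}\,\|\varphi\|.
\end{equation}

For cuspidal $\sigma$, the function $\Psi$ is holomorphic and \eqref{Psi} holds on $0\leq\re s\leq\frac12+\eps$. We move the contour to $\re s=0$. The total contribution is $\lle\mathcal{E}(\fN,\fQ)$.

For $\sigma=\eta\boxplus\eta^{-1}$ we stay on $\re s=\frac12+\eps$, where the $L$-function is bounded. Also $\alpha_\sigma=1$. Fix the conductor $\mathfrak{f}$ of $\eta$, so that $\fc_\sigma=\mathfrak{f}^2$, and put $g'=Q/\Nm\fQ_\sigma$. Then $g'\leq g_1$ and $g'\,\Nm\mathfrak{f}^2\leq\Nm\fN$.

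We claim that $\int w(\sigma)\,d\eta\ll\Nm\mathfrak{f}\,|\br|^{1/2}$. There are at most $\Nm\mathfrak{f}$ choices for the restriction of $\eta$ to $\prod_{v<\infty}\mathcal{O}_v^\times$. Fix this restriction, and the signs and angular frequencies at infinity. The remaining archimedean parameters then lie in a translate of a fixed lattice of parallel lines, and they determine $\eta$ up to $O(1)$ choices. The weight confines each of the $d$ parameters, angular frequencies included, to size $r_v^{1/2}$. This proves the claim. These $\sigma$ thus contribute
\[
\lle\frac YQ\cdot\frac{g'}{Q}\Big(\frac{R_1}{g'}\Big)^{\frac12}\leq\frac{Y(R_1g_1)^{1/2}}{Q^2}.
\]
Summing over $\mathfrak{f}$ proves \eqref{disc}.

\subsubsection{The cuspidal sum}
Fix $\fc_\sigma=\fc$, and put $R'=|\br|\Nm\fc$ and $Q'=\Nm\fQ_\sigma$. Then
\[
R'/Q'\leq R_1/Q,\qquad Q/g_1\leq Q'\leq Q.
\]
By dyadic subdivision, Lemma \ref{mom} remains true with the weight $w(\sigma)$ in place of the conditions $\bc(\sigma_v)\leq r_v$. By the Cauchy--Schwarz inequality and \eqref{four}, the $\sigma$ of conductor $\fc$ contribute to $\mathcal{E}(\fN,\fQ)$ an amount
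\[
\lle\frac{R'^{1/2}}{Q'}\Big(\sum_\sigma w(\sigma)\alpha_\sigma(\fQ_\sigma)^4\Big)^{\frac12}.
\]
By \eqref{dens} with $\fn=\fQ_\sigma^2$, the inner sum is $\lle R'+Q'$. This gives \eqref{E1}. By $\alpha_\sigma(\fQ_\sigma)\leq Q'^\vartheta$ and \eqref{dens} with $\fn=\fQ_\sigma$, it is also $\lle Q'^{2\vartheta}(R'+Q'^{1/2})$. This gives \eqref{E2}.

For \eqref{E3}, note that the map $\fQ\mapsto\fQ_\sigma$ has fibers of size $O(\Nm\fN^\eps)$. By \eqref{alpha} and \eqref{RS}, the sum of $\alpha_\sigma(\fQ_\sigma)^2/\Nm\fQ_\sigma$ over $\fQ$ is $\ll(R_1Q_0C(\sigma))^\eps$. Now use $|L|^2\leq1+|L|^4$ and Lemma \ref{mom}. \qed

\section{The Geometric Side: Amplification}\label{sec6}
Let $\mathcal{L}$ be the set of prime ideals $\ell\nmid\fM\fQ$ with $L<\Nm\ell\leq2L$. Put $a_\ell=a(\varpi_\ell^{-1})$.

\begin{prop}\label{amp}
Suppose that $Q>1$. For $Y>0$, define $\delta\geq0$ by
\[
\delta^2=\frac1L\sum_{\ell\in\mathcal{L}}\|\rho_{Y/\Nm\ell,\fM}-1\|^2+\frac1{L^2}\sum_{\ell,\ell'\in\mathcal{L}}\|\rho_{Y,\fM\ell\ell'}-1\|^2.
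\]
Then, for each $I$,
\[
\sum_{\ell\in\mathcal{L}}\|\Phi_{Y/\Nm\ell,I}\|^2\lle1+L\delta+L\delta^2.
\]
\end{prop}

\subsection{Almost Orthogonality of Translates}
Call $u\in\mathcal{H}$ \emph{tame} if $\|u\|\ll\mathcal{C}^{O(1)}$ and
\[
\|\exp(\sX)\cdot u-u\|\ll\mathcal{C}^{O(1)}\|\sX\|\qquad(\sX\in\mathfrak{gl}_2(F_\infty)).
\]
Let $u^{\mathrm{res}}$ be the projection of $u$ to the span of the characters $\eta\circ\det$.

\begin{lemma}\label{orth}
Let $u_\ell\in\mathcal{H}$ be tame for $\ell\in\mathcal{L}$. Then
\[
\Big\|\sum_\ell a_\ell\cdot u_\ell\Big\|^2\lle1+\sum_\ell\|u_\ell\|^2+\Big(\sum_\ell\|u_\ell^{\mathrm{res}}\|\Big)^2.
\]
The same holds with $\mathcal{H}$ replaced by $L^2([\overline{G}])^{K_0(\fM)}$.
\end{lemma}
\begin{proof}
Let $\mathcal{T}_\ell$ be translation by $a_\ell$ followed by averaging over $G(\mathcal{O}_\ell)$. Let $\ell\neq\ell'$. Then $a_{\ell'}\cdot u_{\ell'}$ is $G(\mathcal{O}_\ell)$-invariant, and $\mathcal{T}_\ell u_\ell$ is $G(\mathcal{O}_{\ell'})$-invariant. So $\langle a_\ell\cdot u_\ell,a_{\ell'}\cdot u_{\ell'}\rangle=\langle\mathcal{T}_\ell u_\ell,\mathcal{T}_{\ell'}u_{\ell'}\rangle$. It follows that
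\[
\Big\|\sum_\ell a_\ell\cdot u_\ell\Big\|^2\leq\sum_\ell\|u_\ell\|^2+\Big\|\sum_\ell\mathcal{T}_\ell u_\ell\Big\|^2.
\]
We expand the last term spectrally. Since $\|\mathcal{T}_\ell\|\leq1$, the residual part is at most $(\sum\|u_\ell^{\mathrm{res}}\|)^2$.

Let $\sigma$ be cuspidal or Eisenstein. The scalars $(\nu_1+\nu_2)^2$ and $\nu_1^2+\nu_2^2$ come from elements of degree two in the enveloping algebra. So smooth vectors $u\in\sigma$ satisfy $\bc(\sigma_v)\|u\|^2\ll\|u\|^2+\sum_{\sX}\|\sX u\|^2$, where $\sX$ runs over a basis of $\mathfrak{gl}_2(F_\infty)$. A tame vector has first derivatives in $L^2$, of norm $\ll\mathcal{C}^{O(1)}$. Hence, for a large constant $K$, the part of $u_\ell$ with $C(\sigma)>\mathcal{C}^K$ has norm $O(1/L)$. These parts contribute $O(1)$.

On each remaining $\sigma$, the operator $\mathcal{T}_\ell$ is a scalar of modulus at most $|\lambda_\sigma(\ell)|\Nm\ell^{-1/2}$. By \eqref{RS}, the $\sigma$-components satisfy
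\[
\Big\|\sum_\ell\mathcal{T}_\ell u_{\ell,\sigma}\Big\|^2\leq\sum_\ell\frac{|\lambda_\sigma(\ell)|^2}{\Nm\ell}\sum_\ell\|u_{\ell,\sigma}\|^2\lle\sum_\ell\|u_{\ell,\sigma}\|^2.
\]
Summing and integrating over $\sigma$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{amp}}
Write $\Phi_\ell=\Phi_{Y/\Nm\ell,I}$ and $\rho_\ell=\rho_{Y/\Nm\ell,\fM}$.

\subsubsection{Truncation}
Put
\[
u_\ell=\Phi_\ell\cdot\min\{1,2/|\Phi_\ell|\}\in\mathcal{H},\qquad\Sigma=\sum_\ell\|u_\ell\|^2.
\]
Since $|\Phi_\ell|\leq\rho_\ell$, we have pointwise
\begin{equation}\label{trunc}
|u_\ell|\leq2,\qquad|\Phi_\ell-u_\ell|\leq|\rho_\ell-1|,\qquad|u_\ell|^2\leq u_\ell\overline{\Phi_\ell}.
\end{equation}
In particular $\sum\|\Phi_\ell\|^2\leq2\Sigma+2L\delta^2$. So it suffices to prove $\Sigma\lle1+L\delta$.

The Lie algebra of the center acts on $\mathcal{H}$ by scalars of size $O(R)$, because $\mathcal{F}$ is not empty. Differentiating the density of $f_I$ therefore bounds the first derivatives of $\Phi_\ell$ by $\mathcal{C}^{O(1)}\rho_\ell$. Proposition \ref{equi} now shows that $\Phi_\ell$ is tame. The functions $u_\ell$ and $|u_\ell|^2$ are Lipschitz functions of $\Phi_\ell$, so they are tame too.

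\subsubsection{Removing the character}
The element $a_\ell$ commutes with $n(\xi)$ and with $f_I$. A change of variables gives $P_{Y/\Nm\ell}(\varphi)=P_Y(a_\ell\cdot\varphi)$. Put $u=\sum_\ell a_\ell\cdot u_\ell$. By \eqref{trunc} and \eqref{Phi},
\[
\Sigma\leq\sum_\ell\langle u_\ell,\Phi_\ell\rangle=P_Y(f_I\cdot u).
\]
The Cauchy--Schwarz inequality gives $\Sigma^2\leq P_Y(f_{\br}\cdot|u|^2)$.

The product $\Theta_{\ell,\ell'}=(a_\ell\cdot u_\ell)\overline{(a_{\ell'}\cdot u_{\ell'})}$ is a $K_0(\fM\ell\ell')$-invariant function on $[\overline{G}]$. By \eqref{rho},
\[
\Sigma^2\leq\|u\|^2+\sum_{\ell,\ell'}\int_{[\overline{G}]}\Theta_{\ell,\ell'}\,(\rho_{Y,\fM\ell\ell'}-1).
\]
Since $\sum_{\ell,\ell'}\|\Theta_{\ell,\ell'}\|^2=\|\sum_\ell a_\ell\cdot|u_\ell|^2\|^2$, another use of Cauchy--Schwarz gives
\begin{equation}\label{key}
\Sigma^2\leq\Big\|\sum_\ell a_\ell\cdot u_\ell\Big\|^2+L\delta\,\Big\|\sum_\ell a_\ell\cdot|u_\ell|^2\Big\|.
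\end{equation}

\subsubsection{The two norms}
If $\eta\circ\det\in\mathcal{H}$, then $\eta=\chi$ on $\prod_{v<\infty}\mathcal{O}_v^\times$. As $Q>1$, every $P_X$ annihilates $\eta\circ\det$. Thus $\Phi_\ell^{\mathrm{res}}=0$, and \eqref{trunc} gives $\|u_\ell^{\mathrm{res}}\|\leq\|\rho_\ell-1\|$. By Lemma \ref{orth},
\[
\Big\|\sum_\ell a_\ell\cdot u_\ell\Big\|^2\lle1+\Sigma+L^2\delta^2.
\]

The residual part of $|u_\ell|^2$ involves only the $O(1)$ quadratic characters that are unramified at all finite places. So its norm is $\ll\|u_\ell\|^2$. Also $\int|u_\ell|^4\leq4\|u_\ell\|^2$. By Lemma \ref{orth} again,
\[
\Big\|\sum_\ell a_\ell\cdot|u_\ell|^2\Big\|^2\lle1+\Sigma+\Sigma^2.
\]
Now \eqref{key} becomes $\Sigma^2\lle(1+L\delta)(1+\Sigma)+L^2\delta^2$. Hence $\Sigma\lle1+L\delta$. \qed

\section{The Geometric Side: Localized Test Functions}\label{sec7}
In this section the family is $\mathcal{A}_0$ and $R=T^2M$. Constants may depend on $c_v$ and $C_v$. With $X_0$ as in \eqref{X0}, we have $C(\pi\otimes\chi)\ll X_0^2$.

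\begin{prop}\label{short}
For $1\leq\Delta\leq T^{1/2}$,
\[
\sum_{\pi\in\mathcal{A}_0}|L(1/2,\pi\times\chi)|^2\lle R/\Delta^2+\Delta Q.
\]
\end{prop}

\subsection{The Test Vector}
Choose $\boldsymbol{\Delta}=(\Delta_v)$ with $1\leq\Delta_v\leq T_v^{1/2}$ and $|\boldsymbol{\Delta}|=\Delta$. Fix a nonzero smooth $V_0\geq0$ supported near $0\in F_\infty$, and take
\[
V(y)=\Delta\cdot V_0(\boldsymbol{\Delta}(y-1)).
\]
Then $\int V\,d^\times y\asymp1$ and $\|V\|^2\asymp\Delta$.

At each $v\mid\infty$ choose $\zeta_1,\zeta_2\in\mathbb{C}$ such that
\[
\nu_j=2\pi i\zeta_j+O(1),\qquad|\zeta_j|\asymp T_v,\qquad p:=\zeta_1\zeta_2\in F_v,\qquad s:=\zeta_1+\zeta_2\in F_v.
\]
At a real place we take the $\zeta_j$ conjugate for discrete series, and real otherwise. For bounded $T_v$ we take $\zeta_j=1$. At a complex place we also have $\nu_j'=2\pi i\overline{\zeta_j}+O(1)$.

Put $\sZ=\sF-p\sE-s\sH\in\mathfrak{gl}_2(F_v)$. By \eqref{kir},
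\[
\sZ+4\pi ip=-\frac1y\Big(\frac{\sH^2}{2\pi i}+s(y-1)\sH+2\pi ip(y-1)^2+O(1)\,\sH+O(T_v)\Big),
\]
where the $O$-terms are constants. At a complex place the same formula holds for the antiholomorphic part, with $\overline{y},\overline{p},\overline{s}$. Now $\Delta_v^2\leq T_v\leq T_v^2/\Delta_v^2$. So in the variable $\Delta_v(y-1)$ the three operators
\[
\Delta_v(\sE-2\pi i),\qquad\sH/\Delta_v,\qquad\Delta_v^2T_v^{-2}(\sZ+4\pi ip)
\]
have coefficients that are bounded, with all derivatives, on the support of $V_0$.

Apply Lemma \ref{repro} to these operators, with a small $\epsilon$ depending on $c_v$ and $C_v$. At a complex place we use the multiples of $\sE,\sH,\sZ$ by $z\in\{1,i\}$; the scalars subtracted from $z\sE$ and $z\sZ$ are then $2\pi i\Tr z$ and $-4\pi i\Tr(pz)$. In place of \eqref{dec} we obtain
\begin{equation}\label{dec2}
\varphi_\pi=\sum_If_I\cdot\varphi_{\pi,I},\qquad|f_I|\leq f,\qquad\|\varphi_{\pi,I}\|^2\lle\Delta.
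\end{equation}
The $f_I$ depend on $\Pi_\infty$ but not on $\pi$. The measure $f$ is the distribution of $n(b)a(e^\tau)\exp(z\sZ)$, where $b_v,\tau_v,z_v$ are uniform in centered boxes of half-widths $\epsilon\Delta_v$, $\epsilon/\Delta_v$ and $\epsilon\Delta_v^2/T_v^2$. Twisting $V$ by $|y|^{-it}$ again costs $(1+|t|)^{O(1)}$.

Let $z\ll\epsilon/T_v$. By the Cayley--Hamilton theorem, $\exp(z\sZ)$ is a scalar multiple of
\begin{equation}\label{expZ}
1+u\sZ=\begin{pmatrix}1-su&-pu\\u&1\end{pmatrix}=n(-pu)\,a(1-su+pu^2)\,n^-(u),
\end{equation}
where $z\mapsto u$ is analytic, vanishes at $0$, and has derivative $1+O(\epsilon)$.

\subsection{Short Sums}
In \eqref{horo} the left factors $n(\cdot)a(\cdot)$ are absorbed into $x$ and $y$. By \eqref{expZ}, the proof of Lemma \ref{ls} therefore applies to \eqref{dec2}, with $\br=\mathbf{T}^2/\boldsymbol{\Delta}^2$. This gives
\begin{equation}\label{ls2}
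\#\mathcal{A}_0\lle R/\Delta^2,\qquad\sum_{\pi\in\mathcal{A}_0}|S_{\pi\otimes\chi}(X,t)|^2\lle R/\Delta^2+X.
\end{equation}
So only the range $\Delta Q\leq X\leq X_0^{1+\eps}$ remains.

\subsection{Comparison of Test Functions}
Let $\nu$ be the distribution of $a(e^\tau)$, with $\tau$ uniform in the centered box of half-width $\epsilon$. Let $\bB=(B_v)$ run over the tuples with $B_v=2^{j_v}\Delta_v\leq\Delta_v^2$ and $j_v\geq0$. Let $f^{\bB}$ be the left translate of $f_{\mathbf{T}^2/\bB^2}$ by $a(\bB)$.

\begin{lemma}\label{dom}
As measures on $\overline{G}(F_\infty)$,
\[
(\nu*f)*(\nu*f)^*\ll\sum_{\bB}\frac{|\bB|}{\Delta^2}\,f^{\bB}*(f^{\bB})^*.
\]
\end{lemma}
\begin{proof}
We work at one place and drop the index $v$ from $T_v,\Delta_v,B_v$. Constants in the bounds for supports do not depend on $\epsilon$; those in the bounds for densities may.

The left side is dominated by the distribution of
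\[
n(b)\,a(y_1)(1+u\sZ)a(y_2)\,n(b'),
\]
where the variables are independent and uniform in ranges $b,b'\ll\epsilon\Delta$, $y_j=1+O(\epsilon)$ and $u\ll\epsilon\Delta^2/T^2$. Cut the range of $u$ into a central piece $u\ll\epsilon\Delta/T^2$, assigned to $B=\Delta$, and dyadic pieces $|u|\asymp\epsilon B/T^2$.

On the piece assigned to $B$, conjugate by $g\mapsto a(B)^{-1}ga(B)$. All five factors then have $r$-coordinates $O(\epsilon)$, where $r=T^2/B^2\geq1$. By (iii) of \S\ref{sec2.2}, it is enough to show that this piece has density
\begin{equation}\label{density}
\ll|T^2/(\Delta^2B)|_v=|B/\Delta^2|_v\,|r|_v
\end{equation}
with respect to Haar measure. In the region concerned, Haar measure is comparable to Lebesgue measure in the three other matrix entries, once the lower right entry is scaled to $1$.

On the central piece, fix $y_2$ and $b'$. By \eqref{expZ}, the variables $(b,y_1,u)$ are coordinates for $n(b)a(y_1)(1+u\sZ)$ with Jacobian $\asymp1$. The density is $\ll|T^2/\Delta^3|_v$, as required.

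On a dyadic piece, fix $b$ and $b'$. We have
\[
a(y_1)(1+u\sZ)a(y_2)=\begin{pmatrix}y_1y_2(1-su)&-puy_1\\uy_2&1\end{pmatrix}.
\]
The three entries determine $pu^2/(1-su)$, so the map from $(y_1,y_2,u)$ is at most two-to-one. Its Jacobian determinant is $puy_1y_2(2-su)$, which has size $\asymp\epsilon B$ because $|p|\asymp T^2$. Since $u$ has density $\ll|T^2/\Delta^2|_v$, this proves \eqref{density}.
\end{proof}

\subsection{Proof of Proposition \ref{short}}
Fix a nonzero $h\geq0$ in $C_c^\infty(0,\infty)$, and put $U(x)=\int V^\flat(x/x')h(x')\,d^\times x'$. This $U$ satisfies the hypotheses of Lemma \ref{afe}, uniformly in $\boldsymbol{\Delta}$. With $V$ twisted by $|y|^{-it}$, \eqref{unfold} gives
\[
|\mathfrak{g}\,S_{\pi\otimes\chi}(X,t)|=\Big|\int P_{Xx}(\varphi_\pi)h(x)x^{-it}\,d^\times x\Big|.
\]

Let $\mu=\int P_{Xx}\,d^\times x$, taken over a large fixed compact interval, and regard it as a measure on $[\overline{G}]$. Right translation by $a(y_\infty)$ takes $P_X$ to $P_{X/|y_\infty|}$. Therefore $\int P_{Xx}h(x)\,d^\times x\ll\mu*\nu$. For a positive measure $f'$ with bounded, compactly supported density, let $\rho[f']$ be the density of $\mu*f'$ averaged over $K_0(\fM)$. As in Proposition \ref{bessel}, \eqref{dec2} gives
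\begin{equation}\label{bessel2}
\sum_{\pi\in\mathcal{A}_0}|S_{\pi\otimes\chi}(X,t)|^2\lle(1+|t|)^{O(1)}\,\Delta Q\,\|\rho[\nu*f]\|^2.
\end{equation}

Unfolding gives $\|\rho[f']\|^2=\iint\sum_\gamma k(x^{-1}\gamma x')\,d\mu(x)\,d\mu(x')$. Here $k$ is the density of $f'*f'^*$ times the normalized indicator function of the image of $K_0(\fM)$. This expression is linear and increasing in $f'*f'^*$. By Lemma \ref{dom},
\[
\|\rho[\nu*f]\|^2\ll\sum_{\bB}\frac{|\bB|}{\Delta^2}\,\|\rho[f^{\bB}]\|^2.
\]

The function $\rho[f^{\bB}]$ is an integral over $Y\asymp X/|\bB|$ of the densities $\rho_{Y,\fM}$ formed with $\br=\mathbf{T}^2/\bB^2$. Apply \eqref{disc} and \eqref{E1} with $R_1=R/|\bB|^2$. Since $X\leq X_0^{1+\eps}$, we get
\[
\|\rho[f^{\bB}]\|^2\lle1+\frac{R}{|\bB|X}+\frac{R}{|\bB|^2Q}.
\]
We have $\Delta\leq|\bB|\leq\Delta^2$ and $X\geq\Delta Q$, and there are $\lle1$ tuples $\bB$. Hence $\|\rho[\nu*f]\|^2\lle1+R/(\Delta^3Q)$. The proposition follows from \eqref{bessel2}, \eqref{ls2} and Lemma \ref{afe}. \qed

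\section{Proof of Main Results}\label{sec7.9}\label{sec8}
\subsection{The Amplified Second Moment}
We return to the family $\mathcal{F}$. If $Q=1$, then Lemmas \ref{afe} and \ref{ls} give $\mathcal{M}(\chi,\omega)\lle R$. Suppose that $Q>1$.

Let $L_0\geq1$, and let $L$ be a large constant multiple of $\mathcal{C}^\eps L_0$. Then $\#\mathcal{L}\gg L/\log L$. Apply Lemma \ref{afe} with $U=V^\flat$ and $X_1=X_0$. By Lemma \ref{ls}, the term $1$ and the range $X\leq Q/L$ contribute $\lle R+Q/L$. In the remaining range we use Proposition \ref{bessel} and the inequality
\[
\#\mathcal{L}\int_{Q/L}^{X_0^{1+\eps}}\|\Phi_{X,I}\|^2\,d^\times X\leq\int_Q^{2LX_0^{1+\eps}}\sum_{\ell\in\mathcal{L}}\|\Phi_{Y/\Nm\ell,I}\|^2\,d^\times Y.
\]

For $Y$ in this range we apply Proposition \ref{amp}, and bound $\delta$ by \eqref{disc}. All the levels that occur have $g_1=g$ and $R_1\ll RL^2$. By \eqref{X0}, the first two terms of \eqref{disc} are $\lle RL^2/Q$ in every case. We conclude that
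\begin{equation}\label{master}
\mathcal{M}(\chi,\omega)\lle R+Q\big(L_0^{-1}+\delta_*+\delta_*^2\big),
\end{equation}
where
\begin{equation}\label{dstar}
\delta_*^2=\frac{RL_0^2}{Q}+\mathcal{E}(\fM,\fQ)+\frac1{L^2}\sum_{\ell,\ell'\in\mathcal{L}}\mathcal{E}(\fM\ell\ell',\fQ).
\end{equation}
Note that $\delta_*$ depends on $\chi$ only through $\fQ$, and does not depend on $\omega$.

\subsection{Proof of Theorems \ref{B} and \ref{C}}
\begin{proof}[Proof of Theorem \ref{B}]
If $Q\leq R$, take $L_0=1$. Then $\delta_*^2\lle R/Q$ by \eqref{E1}, and \eqref{master} gives $\mathcal{M}(\chi,\omega)\lle R$.

Now let $D=Q/R>1$. By \eqref{E1},
\[
\delta_*^2\lle L_0^2D^{-1}+L_0D^{-\frac12}.
\]
The choice $L_0=D^{1/6}$ gives $\delta_*\lle L_0^{-1}$. Hence $\mathcal{M}(\chi,\omega)\lle QD^{-1/6}$, which is the first bound in the minimum.

Since $Q/g\geq D$, \eqref{E2} gives
\[
\delta_*^2\lle Q^\vartheta L_0^2D^{-1}+L_0D^{\vartheta-\frac34}.
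\]
Take $L_0=D^{1/4}/(Q^{\vartheta/4}+D^{\vartheta/3})$. We may assume that $L_0\geq1$, since otherwise the first bound is the stronger one. Again $\delta_*\lle L_0^{-1}$, and \eqref{master} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $Q_0\leq R$ the claim follows from Theorem \ref{B}. Otherwise take $L_0=(Q_0/R)^{1/4}$, and use the same $L$ for all $\fQ$. Extend the sum in \eqref{dstar} to all pairs of prime ideals with norms in $(L,2L]$. By \eqref{E3},
\[
\frac1{Q_0}\sum_{Q_0\leq\Nm\fQ<2Q_0}\delta_*^2\lle\frac{RL_0^2}{Q_0}=L_0^{-2}.
\]
Now sum \eqref{master} over $\fQ$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{A} and the Corollaries}
\begin{proof}[Proof of Theorem \ref{A}]
There are three ranges.
\begin{itemize}
\item If $Q\leq T^{1/2}M$, take $\Delta=T^{1/2}$ in Proposition \ref{short}. The moment is $\lle TM$.
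\item If $T^{1/2}M\leq Q\leq T^2M$, take $\Delta=(T^2M/Q)^{1/3}$ there. The moment is $\lle(T^2MQ^2)^{1/3}$.
\item If $Q\geq T^2M$, note that $\mathcal{A}_0\subset\mathcal{F}$ for $r_v=C_v^2T_v^2$, so that $R\asymp T^2M$. By Theorem \ref{B}, the moment is $\lle(T^2M)^{1/6}Q^{5/6}$.\qedhere
\end{itemize}
\end{proof}

Corollary \ref{corQ} is the case of Theorem \ref{A} in which $F=\mathbb{Q}$, $\Pi_\infty$ is the discrete series of weight $k$, and $T=k$. For Corollary \ref{corsub}, take $r_v=\bc(\pi_v\otimes\chi_v)$ and $\fM=\fc_\pi$ in Theorem \ref{B}, keep only the term $\pi$, and use $Q^{\vartheta/4}+(Q/R)^{\vartheta/3}\leq2Q^{\vartheta/3}$.

\end{document}
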